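\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A characterization of planar sampling sets\\ for the short-time Fourier and wavelet transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize the measurable sampling sets of the short-time Fourier transform for all windows with one-sided quasi-analytic decay. These include every $L^2$ window with compact support, with support in a half-line, or with exponential decay. The criterion is a density condition that involves only the zero set of the window. It holds in every dimension, and the decay hypothesis is optimal. For these windows we determine exactly at which densities and scales all relatively dense sets are sampling, which answers a question of Jaming and Speckbacher. We also obtain sampling bounds polynomial in the density for non-analytic windows. The same proof characterizes the sampling sets of the wavelet transform on the Hardy space for every admissible wavelet, extending a theorem of Luecking.
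\end{abstract}

\section{Introduction}

This paper is about the stable recovery of a function from the values of its short-time Fourier transform
$$
V_gf(x,\xi)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\xi\cdot t}\,dt
$$
on a subset of phase space. Given a window $0\neq g\in L^2(\R^d)$, a measurable set $\Omega\subset\R^{2d}$ is a \emph{sampling set} for $g$ if there is a constant $C$ with
\begin{equation}\label{eq:sampling}
\|V_gf\|_{L^2(\R^{2d})}\leq C\|V_gf\|_{L^2(\Omega)},\qquad \forall f\in L^2(\R^d).
\end{equation}
Our aim is to describe these sets geometrically.

The model for such a description is the theorem of Panejah \cite{Pan} and Logvinenko--Sereda \cite{LS} on band-limited functions, whose quantitative form is due to Kovrijkine \cite{Kov}. Call $E\subset\R^n$ \emph{$(\gamma,R)$-dense} if $|E\cap Q|\geq\gamma|Q|$ for every axis-parallel cube $Q$ of side $R$, and \emph{relatively dense} if this holds for some $\gamma,R>0$. The theorem says that the norm of a band-limited function is controlled by its norm on $E$ exactly when $E$ is relatively dense. Analogues were found by Luecking \cite{Lue} for Bergman spaces, and by Janson, Peetre and Rochberg \cite{JPR} and Ortega-Cerd\`a \cite{OC} for the Fock space, which corresponds to the Gaussian window. Ascensi \cite{Asc} proved that relative density is necessary for \eqref{eq:sampling}, and that it is sufficient for a special class of almost everywhere nonzero windows. Jaming and Speckbacher \cite{JS} obtained bounds polynomial in $\gamma$ for Hermite windows. Related bounds follow from spectral inequalities for the Landau operator \cite{PT,OT}. For sets with a thin complement one can also use the large sieve \cite{AS,AS2}.

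In all the characterizations above the answer is relative density. As pointed out in \cite{JS}, this answer is wrong for compactly supported windows, and to our knowledge no geometric characterization was known for any such window. It is shown in \cite{JS} that, for $g\in H^1(\R)$ supported in $[-S,S]$, all $(\gamma,R)$-dense sets are sampling provided that
\begin{equation}\label{eq:JS}
R<\min\left(\frac{\pi\|g\|_2}{4\|g'\|_2},\frac1{2S}\right).
\end{equation}
The authors ask, for a given $g\in L^2(\R)$, whether there is a scale $R(g)$ below which every $(\gamma,R)$-dense set is sampling.

We solve the characterization problem for the following class. A nonzero $g\in L^2(\R^d)$ is a \emph{Levinson window} if there are linearly independent linear forms $\ell_1,\dots,\ell_d$ on $\R^d$ such that the measure $d\mu=|g(t)|^2dt$ satisfies
\begin{equation}\label{eq:Lev}
\int_1^\infty\log\frac1{\mu\{\ell_j>r\}}\,\frac{dr}{r^2}=\infty,\qquad j=1,\dots,d.
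\end{equation}
No smoothness is required, and for $d=1$ only one tail of $g$ is restricted. The class contains all windows with compact support, all windows supported in a half-line or an orthant, and all windows with exponential decay. In particular it contains the Hermite functions, the B-splines and the integrable totally positive functions. We write $Q_R=[-R/2,R/2]^d$.

\begin{theorem}\label{thm:main}
Let $g$ be a Levinson window and $K_R=\{x\in Q_R:\ g(-x)\neq0\}$. A measurable set $\Omega\subset\R^{2d}$ is a sampling set for $g$ if and only if, for some $R>0$,
\begin{equation}\label{eq:geo}
\inf_{z\in\R^{2d}}\big|\Omega\cap(z+K_R\times Q_R)\big|>0 .
\end{equation}
This condition is necessary for every nonzero $g\in L^2(\R^d)$.
\end{theorem}

Thus \emph{the sampling sets of a Levinson window depend only on its zero set}. If $g\neq0$ almost everywhere, they are the relatively dense sets. If $\{g\neq0\}$ is an interval of length $2S$, they are the sets that occupy a fixed proportion of every rectangle of width $2S$ and some fixed height. For $g\in M^1$ the same condition describes sampling in all modulation spaces $M^p$, $1\leq p<\infty$ (Corollary~\ref{cor:Mp}). Since $|V_gf(x,\xi)|=|V_{\widehat g}\widehat f(\xi,-x)|$, the theorem also applies, with the variables exchanged, when $\widehat g$ is a Levinson window. This covers all band-limited windows and all windows in the Hardy space.

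The question from \cite{JS} can now be answered for each pair $(\gamma,R)$ separately.

\begin{corollary}\label{cor:zero}
Let $g$ be a Levinson window, $0<\gamma\leq1$ and $R>0$. Every $(\gamma,R)$-dense subset of $\R^{2d}$ is a sampling set for $g$ if and only if the zero set $\{g=0\}\subset\R^d$ is not $(\gamma,R)$-dense. In that case the sampling constant depends only on $g$, $\gamma$ and $R$.
\end{corollary}

For example, if $\{g\neq0\}=[-S,S]$, the exact condition is $\gamma>1-2S/R$. So \eqref{eq:JS} can be replaced by the optimal range $R\leq2S$, with no regularity assumption. A compactly supported window has a scale $R(g)$ if and only if it is nonzero almost everywhere on some cube. In particular, the indicator function of a compact nowhere dense set of positive measure has none.

The decay hypothesis in Theorem~\ref{thm:main} cannot be weakened.

\begin{theorem}\label{thm:sharp}
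Let $W:[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_1^\infty W(r)r^{-2}dr<\infty$. There is a Schwartz function $g$ on $\R$ with isolated zeros and $|g(t)|\leq e^{-W(|t|)}$ for which some relatively dense set is not a sampling set.
\end{theorem}

Next, the polynomial dependence on $\gamma$ obtained in \cite{JS} for Hermite functions does not require $V_gf$ to be polyanalytic, or even smooth in $x$.

\begin{theorem}\label{thm:poly}
Let $g\in H^1(\R)$ satisfy $e^{a|t|}g,\,e^{a|t|}g'\in L^2(\R)$ for some $a>0$, and assume that $g$ has no zero on some closed interval of length $R$. There are $C$ and $\sigma$, depending only on $g$ and $R$, such that every $(\gamma,R)$-dense set $\Omega\subset\R^2$ satisfies
$$
\|V_gf\|_{L^2(\R^2)}\leq C\gamma^{-\sigma}\|V_gf\|_{L^2(\Omega)},\qquad\forall f\in L^2(\R).
$$
\end{theorem}

Finally, our method applies to wavelets, and there the decay hypothesis is automatic. Let $H^2_+$ be the Hardy space of all $u\in L^2(\R)$ with $\widehat u=0$ on $(-\infty,0)$. A wavelet $\psi\in H^2_+$ is \emph{admissible} if $0<\int_0^\infty|\widehat\psi(t)|^2dt/t<\infty$. Set
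$$
\mathcal W_\psi u(b,a)=a^{-1/2}\int_\R u(y)\overline{\psi\big((y-b)/a\big)}\,dy,\qquad b\in\R,\ a>0.
$$

\begin{theorem}\label{thm:wavelet}
Let $\psi\in H^2_+$ be any admissible wavelet and let $\Omega\subset\R\times(0,\infty)$ be measurable. There is a constant $C$ with $\|u\|_2^2\leq C\iint_\Omega|\mathcal W_\psi u|^2\,db\,da/a^2$ for all $u\in H^2_+$ if and only if, for some $R>1$,
$$
\inf_{b\in\R,\,a>0}\Big|\Big\{(\beta,\alpha)\in Q_R\times[1/R,R]:\ \widehat\psi(\alpha)\neq0,\ (b+a\beta,a\alpha)\in\Omega\Big\}\Big|>0 .
$$
\end{theorem}

If $\widehat\psi\neq0$ almost everywhere on $(0,\infty)$, this is relative density in the hyperbolic metric. For Cauchy wavelets the range of $\mathcal W_\psi$ is a weighted Bergman space, and one recovers the half-plane form of Luecking's theorem for $p=2$.

The proof of Theorems~\ref{thm:main} and~\ref{thm:wavelet} has two steps. On a signal of very short duration, the window acts almost as a constant, and the density condition gives the sampling inequality directly. We then cut a general signal into short pieces, as in the wave packet proof of the sharp G\aa rding inequality \cite{CF}. The cutting smears $V_gf$ in frequency and so moves energy into $\Omega$. The key point is that this gain is controlled by the energy already in $\Omega$. This follows from an inequality valid for \emph{every} measurable set (Theorem~\ref{thm:fiber}), which is needed because the sections of $\Omega$ may be far from relatively dense. That inequality rests on a uniqueness theorem of Beurling and on a compactness argument of the kind used by Jaye and Mitkovski \cite{JM}, who extended the Logvinenko--Sereda theorem to quasi-analytic classes. Because of the compactness arguments, our constants are not explicit in terms of $g$.

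\medskip

Section~\ref{sec:prelim} sets up a common framework for the two transforms and proves the form of Beurling's theorem that we need. Section~\ref{sec:fiber} contains the inequality for arbitrary sets. Theorems~\ref{thm:main} and~\ref{thm:wavelet} are proved in Section~\ref{sec:char}, and the remaining results in Section~\ref{sec:dense}.

\section{Preliminaries and Notation}\label{sec:prelim}

We use the Fourier transform $\widehat f(\xi)=\int f(t)e^{-2\pi i\xi\cdot t}dt$, and write $\Omega_x=\{\xi:\ (x,\xi)\in\Omega\}$ for the sections of a set $\Omega$.

\subsection{Transforms Associated with Affine Groups}

Let $G$ be a closed group of invertible affine maps of $\R^d$, with left Haar measure $dx$. Denote the linear part of $x\in G$ by $L_x$, and put $J_x=|\det L_x|$. We assume that, for some $t_0\in\R^d$, the map $s\mapsto st_0$ is a diffeomorphism from $G$ onto an open set $T$. Functions on $T$ are extended by zero.

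Let $\lambda$ be the image of Haar measure under $x\mapsto x^{-1}t$. By left invariance it does not depend on $t\in T$, and it has a smooth positive density on $T$. A \emph{window} is a Borel function $g$ with $\|g\|_{L^2(\lambda)}=1$. We call it a \emph{Levinson window} if the probability measure
$$
d\mu=|g|^2d\lambda
$$
satisfies \eqref{eq:Lev}. For $f\in L^2(T)$, define on $G\times\R^d$
$$
W_gf(x,\xi)=\big(f\cdot\overline{g\circ x^{-1}}\big)^{\wedge}(\xi).
$$
By the theorems of Plancherel and Fubini, $W_g$ is an isometry from $L^2(T)$ into $L^2(G\times\R^d)$. Up to the normalization of the window, both of our transforms have this form.
\begin{enumerate}
\item[(a)] If $G$ consists of the translations, $T=\R^d$ and $t_0=0$, then $\lambda$ is Lebesgue measure and $W_g=V_g$.
\item[(b)] Let $G$ consist of the maps $x_a:t\mapsto t/a$, $a>0$, with Haar measure $da/a$, and let $T=(0,\infty)$, $t_0=1$. Then $d\lambda=dt/t$ and
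$$
W_{\widehat\psi}\,\widehat u\,(x_a,-b)=a^{-1/2}\,\mathcal W_\psi u(b,a).
$$
Here every window is a Levinson window, because $\mu\{-t>r\}=0$ for $r>0$.
\end{enumerate}

\subsection{The Density of a Set}

Let $\Omega\subset G\times\R^d$ be measurable. For $s\in G$ and $\eta\in\R^d$ put
$$
m_s(\eta)=\int_G\one_\Omega(x,L_s^{-T}\eta)\,|g(x^{-1}st_0)|^2dx\ \in[0,1],
$$
and define
$$
\kappa(R)=\inf_{s\in G,\ \zeta\in\R^d}\ \frac1{R^d}\int_{\zeta+Q_R}m_s(\eta)\,d\eta,\qquad D_g(\Omega)=\sup_{R>0}\kappa(R).
$$
A cube of side $R'$ contains $\lfloor R'/R\rfloor^d$ non-overlapping cubes of side $R$. Hence $D_g(\Omega)=\lim_{R\to\infty}\kappa(R)$. In case (a),
\begin{equation}\label{eq:kappa}
\kappa(R)=\inf_{t,\zeta\in\R^d}\ \frac1{R^d}\iint_{\Omega\cap(\R^d\times(\zeta+Q_R))}|g(t-x)|^2\,dx\,d\eta .
\end{equation}

\begin{lemma}\label{lem:geo}
In case {\rm(a)}, $D_g(\Omega)>0$ if and only if \eqref{eq:geo} holds for some $R$. In case {\rm(b)}, with $(b,a)$ identified with $(x_a,-b)$, $D_g(\Omega)>0$ if and only if the condition of Theorem~\ref{thm:wavelet} holds for some $R$.
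\end{lemma}

\begin{proof}
For $\tau\in T$ let $x\in G$ be determined by $x^{-1}st_0=\tau$, and set
$$
\theta^R_{s,\zeta}(\tau)=R^{-d}\int_{\zeta+Q_R}\one_\Omega(x,L_s^{-T}\eta)\,d\eta\in[0,1].
$$
Then $\kappa(R)=\inf_{s,\zeta}\int\theta^R_{s,\zeta}\,d\mu$. Let $T_R=Q_R$ in case (a) and $T_R=[1/R,R]$ in case (b). In both cases the geometric condition reads
$$
\inf_{s,\zeta}\int_{T_R\cap\{g\neq0\}}\theta^R_{s,\zeta}(\tau)\,d\tau>0.
$$
On $T_R\cap\{g\neq0\}$, Lebesgue measure and $\mu$ are finite and mutually absolutely continuous. Since $0\leq\theta^R_{s,\zeta}\leq1$, the condition is therefore equivalent to $\inf_{s,\zeta}\int_{T_R}\theta^R_{s,\zeta}\,d\mu>0$. This implies $\kappa(R)>0$. Conversely, if $D_g(\Omega)>0$, it holds for large $R$, since $\kappa(R)\to D_g(\Omega)$ and $\mu(T\setminus T_R)\to0$.
\end{proof}

\subsection{Beurling's Uniqueness Theorem}

The next result is due to Beurling; see \cite[Chapter VII.B]{Koo}, where it is stated for finite measures. We need it in $L^2$, so we include a proof along the lines of his harmonic measure argument.

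\begin{lemma}[Beurling]\label{lem:beurling}
Let $v\in L^2(\R)$ and $\rho(r)=\int_r^\infty|v|^2$. Assume that $\int_1^\infty\log(1/\rho(r))\,r^{-2}dr=\infty$. If $\widehat v$ vanishes on a set $E$ of positive measure, then $v=0$.
\end{lemma}

\begin{proof}
After scaling and modulating $v$, we may assume that $\|v\|_2\leq1$ and that $0$ is a density point of $E$. The harmonic measure $\theta(y)$ of $E$ at the point $iy$ of the upper half-plane is at least $|E\cap[-y,y]|/(2\pi y)$. Hence $\theta(y)\geq\theta_0>0$ for $0<y\leq1$.

For $a\geq1$ let $v_a=v\one_{(-\infty,a)}$ and
$$
F_a(z)=\int_{-\infty}^av(\tau)e^{-2\pi i(\tau-a)z}d\tau,\qquad\operatorname{Im}z>0 .
$$
This is a Hardy space function of norm at most $1$. Since $\widehat v=0$ on $E$, we have $\int_E|F_a|^2\leq\rho(a)$. Bound $\log|F_a(iy)|^2$ by its Poisson integral, and apply Jensen's inequality separately on $E$ and on its complement. As the Poisson kernel is at most $1/(\pi y)$, this gives
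\begin{equation}\label{eq:twoconst}
|F_a(iy)|^2\leq\frac{2}{\pi y}\,\rho(a)^{\theta(y)},\qquad y>0.
\end{equation}
Let $P$ be the orthogonal projection of $L^2(\R)$ onto $H^2_+$. For $b>a$,
$$
Pv_a(b)=\frac i{2\pi}\int_{-\infty}^a\frac{v(\tau)}{b-\tau}\,d\tau=i\int_0^\infty F_a(iy)e^{-2\pi(b-a)y}dy .
$$
Splitting the last integral at $y=1$ and using \eqref{eq:twoconst}, we get $|Pv_a(b)|\leq2\rho(a)^{\theta_0/2}+e^{-a}$ for $b\geq2a$. Also $\|P(v-v_a)\|_2^2\leq\rho(a)$. Put $q(a)=\min\big(\log(1/\rho(a)),a\big)$. Then both $h=Pv$ and $h=v-Pv$ satisfy
\begin{equation}\label{eq:meansq}
\frac1{2a}\int_{2a}^{4a}|h|^2\leq Ce^{-\theta_0q(a)},\qquad a\geq1,
\end{equation}
with an absolute constant $C$.

The function $q$ is nondecreasing and $\int_1^\infty q(a)a^{-2}da=\infty$. Indeed, either $q=\log(1/\rho)$ near infinity, or $q(r)=r$ for arbitrarily large $r$, and for each such $r$ the interval $[r,2r]$ contributes at least $1/2$. Thus $\sum_n2^{-n}q(2^n)=\infty$. By \eqref{eq:meansq} and Jensen's inequality,
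$$
\int_{2a}^{4a}\log^-|h(b)|^2\,\frac{db}{b^2}\geq\frac{\theta_0q(a)-\log C}{8a}.
$$
Summing over $a=2^n$ shows that the logarithmic integral of $h$ diverges. Since $h$ or $\overline h$ lies in $H^2_+$, it follows that $h=0$. Hence $v=0$.
\end{proof}

A \emph{Levinson weight} is a function of the form
\begin{equation}\label{eq:weight}
w(\tau)=e^{p_0(|\tau|)}+\sum_{j=1}^de^{p_j(\ell_j(\tau))},
\end{equation}
where the $\ell_j$ are linearly independent linear forms, the $p_j:\R\to[0,\infty]$ are nondecreasing, $p_0(r)\to\infty$ as $r\to\infty$, and $\int_1^\infty p_j(r)r^{-2}dr=\infty$ for $j\geq1$. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item[(i)] If $g$ is a Levinson window, there is a Levinson weight $w$ with $\int w\,d\mu=2(d+1)$.
\item[(ii)] If $w$ is a Levinson weight, $\int|v|^2w<\infty$, and $\widehat v$ vanishes on a set of positive measure in $\R^d$, then $v=0$.
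\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $e^{p_0(r)}=\mu\{|\tau|>r\}^{-1/2}$ and $e^{p_j(r)}=\mu\{\ell_j>r\}^{-1/2}$. Since $\mu$ is absolutely continuous, $|\tau|$ and $\ell_j(\tau)$ have continuous distributions under $\mu$. So each of the $d+1$ terms of $w$ has integral $\int_0^1s^{-1/2}ds=2$.

(ii) After a linear change of variables, $\ell_j(\tau)=\tau_j$. Fix $j$ and take the Fourier transform of $v$ in the other variables. For almost every value of the dual variables, the resulting function of $\tau_j$ lies in $L^2(e^{p_j})$, so Lemma~\ref{lem:beurling} applies to it. Therefore $Z=\{\widehat v=0\}$ meets almost every line in the $j$-th direction either in a null set or in a set of full measure. Thus $\one_Z$ is almost everywhere independent of each coordinate, and so it is constant.
\end{proof}

\section{A Logvinenko--Sereda-Type Inequality for Arbitrary Sets}\label{sec:fiber}

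In this section we show that smearing $|\widehat u|^2$ cannot move much energy into a set on which $\widehat u$ is small. The constant does not depend on the set.

\begin{theorem}\label{thm:fiber}
Let $w$ be a Levinson weight, $0\leq k\in L^1(\R^d)$ and $\eps>0$. There is a constant $C=C(w,k,\eps)$ such that, for every measurable $E\subset\R^d$ and every $u\in L^2(\R^d)$,
$$
\int_Ek*|\widehat u|^2\leq C\int_E|\widehat u|^2+\eps\int|u|^2w .
$$
\end{theorem}

We first prove a local version.

\begin{lemma}\label{lem:local}
Let $w$ be a Levinson weight, $Q$ a cube, and $\beta,\eps>0$. There is a constant $C$ such that, for every $v\in L^2(\R^d)$ and every measurable $E\subset Q$ with $|E|\geq\beta$,
$$
\int_Q|\widehat v|^2\leq C\int_E|\widehat v|^2+\eps\int|v|^2w .
$$
\end{lemma}

\begin{proof}
Otherwise there are $v_n$ and $E_n\subset Q$ with $|E_n|\geq\beta$, $\int|v_n|^2w=1$ and
$$
1\geq\int_Q|\widehat{v_n}|^2>n\int_{E_n}|\widehat{v_n}|^2+\eps .
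$$
Pass to a subsequence along which $v_n\to v$ weakly in $L^2$ and $\one_{E_n}\to b$ weak-$*$ in $L^\infty(Q)$. Then $b\geq0$ and $\int_Qb\geq\beta$. Also $\int|v|^2w\leq1$, because this condition defines a closed convex subset of $L^2$.

The tails $\int_{|\tau|>r}|v_n|^2\leq e^{-p_0(r)}$ are uniformly small, and the Fourier transform is compact from $L^2(\{|\tau|\leq r\})$ to $L^2(Q)$. Hence $\widehat{v_n}\to\widehat v$ in the norm of $L^2(Q)$. It follows that $\int_Q|\widehat v|^2\geq\eps$ and $\int_Qb|\widehat v|^2=0$. This contradicts Lemma~\ref{lem:weight}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
We have $k\leq M\one_{Q_N}+k_1$ for suitable $M,N$, where $k_1\geq0$ has arbitrarily small integral. Since $\int k_1*|\widehat u|^2\leq\|k_1\|_1\int|u|^2w$, it suffices to treat $k=\one_{Q_N}$.

Let $\beta=\eps/2$ and $Z=\{z:\ |E\cap(z+Q_{2N})|\geq\beta\}$. If $|E\cap(\xi+Q_N)|\geq\beta$, then $\xi+Q_N\subset Z$. Hence, for every $\xi$,
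$$
|E\cap(\xi+Q_N)|\leq\beta+|Z\cap(\xi+Q_N)|.
$$
Multiplying by $|\widehat u(\xi)|^2$ and integrating gives
\begin{equation}\label{eq:goodz}
\int_E\one_{Q_N}*|\widehat u|^2\leq\frac\eps2\|u\|_2^2+\int_Z\int_{z+Q_N}|\widehat u(\xi)|^2d\xi\,dz .
\end{equation}

Choose $\chi\in C_c^\infty$, supported in the unit ball, with $1\leq|\widehat\chi|\leq2$ on $Q_{2N}$. Define $v_z$ by $\widehat{v_z}(\xi)=\widehat u(\xi+z)\widehat\chi(\xi)$, that is,
$$
v_z(\tau)=\int u(t)\chi(\tau-t)e^{-2\pi iz\cdot t}dt .
$$
Let $w'$ be obtained from \eqref{eq:weight} by replacing $p_0$ with $p_0(\cdot-1)$ and $p_j$ with $p_j(\cdot-\|\ell_j\|)$. Then $w'$ is a Levinson weight, and $w'(\tau)\leq w(t)$ whenever $|\tau-t|\leq1$. Plancherel's theorem in $z$ yields
\begin{equation}\label{eq:vz}
\iint|v_z(\tau)|^2w'(\tau)\,d\tau\,dz=\iint|u(t)|^2|\chi(\tau-t)|^2w'(\tau)\,d\tau\,dt\leq\|\chi\|_2^2\int|u|^2w .
\end{equation}
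For $z\in Z$, apply Lemma~\ref{lem:local} to $v_z$, the weight $w'$, the cube $Q_{2N}$ and the set $(E-z)\cap Q_{2N}$. With a constant $C$ independent of $E$, $u$ and $z$, we obtain
$$
\int_{z+Q_N}|\widehat u|^2\leq4C\int_{E\cap(z+Q_{2N})}|\widehat u|^2+\frac{\eps}{2\|\chi\|_2^2}\int|v_z|^2w' .
$$
Integrate over $z\in Z$. The first term contributes at most $4C(2N)^d\int_E|\widehat u|^2$. Together with \eqref{eq:goodz} and \eqref{eq:vz}, this proves the theorem.
\end{proof}

\section{Characterization of the Sampling Sets}\label{sec:char}

By Lemma~\ref{lem:geo}, Theorems~\ref{thm:main} and~\ref{thm:wavelet} are cases (a) and (b) of the following more precise statement.

\begin{theorem}\label{thm:precise}
Let $g$ be a window, let $\Omega\subset G\times\R^d$ be measurable, and set
$$
A=\inf\big\{\|W_gf\|^2_{L^2(\Omega)}:\ f\in L^2(T),\ \|f\|_2=1\big\}.
$$
\begin{enumerate}
\item[(i)] We have $A\leq D_g(\Omega)$.
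\item[(ii)] If $g$ is a Levinson window and $\kappa(R)\geq\kappa>0$, then $A\geq c>0$, where $c$ depends only on $G$, $g$, $R$ and $\kappa$.
\end{enumerate}
\end{theorem}

\subsection{Signals of Short Duration}

For $t\in T$ define $g_t\in L^2(G)$ by $g_t(x)=g(x^{-1}t)$. For $\delta$ so small that $t_0+Q_\delta\subset T$, put
$$
\omega(\delta)=\sup_{t\in t_0+Q_\delta}\|g_t-g_{t_0}\|_{L^2(G)} .
$$
Note that $g_{st}$ is the left translate of $g_t$ by $s$. Left translations are isometric and strongly continuous on $L^2(G)$. Therefore $\omega(\delta)\to0$ as $\delta\to0$, and $\|g_t-g_{st_0}\|_{L^2(G)}\leq\omega(\delta)$ for all $t\in s(t_0+Q_\delta)$.

If $h$ is supported in $s(t_0+Q_\delta)$, we write $h_0(\tau)=J_s^{1/2}h(st_0+L_s\tau)$. The map $h\mapsto h_0$ is unitary onto $L^2(Q_\delta)$.

\begin{lemma}\label{lem:short}
If $h\in L^2$ is supported in $s(t_0+Q_\delta)$, then
\begin{equation}\label{eq:freeze}
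\Big|\,\|W_gh\|_{L^2(\Omega)}-\Big(\int m_s|\widehat{h_0}|^2\Big)^{1/2}\Big|\leq\omega(\delta)\|h\|_2 .
\end{equation}
Moreover, for every $R>0$,
\begin{equation}\label{eq:shortlower}
\|W_gh\|_{L^2(\Omega)}\geq\Big(\sqrt{\kappa(R)}-2dR\delta-\omega(\delta)\Big)\|h\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The difference $W_gh(x,\xi)-\overline{g_{st_0}(x)}\,\widehat h(\xi)$ is the Fourier transform in $t$ of the function $h(t)\overline{(g_t-g_{st_0})(x)}$. Its norm in $L^2(G\times\R^d)$ is thus at most $\omega(\delta)\|h\|_2$. Since $|\widehat h(\xi)|=J_s^{1/2}|\widehat{h_0}(L_s^T\xi)|$, we have
$$
\iint_\Omega|g_{st_0}(x)|^2|\widehat h(\xi)|^2\,dx\,d\xi=\int m_s|\widehat{h_0}|^2 .
$$
This proves \eqref{eq:freeze}.

Next let $N(\zeta)=\big(\int m_s(\eta)|\widehat{h_0}(\eta+\zeta)|^2d\eta\big)^{1/2}$. For $\zeta\in Q_R$ and $\tau\in Q_\delta$ we have $|e^{-2\pi i\zeta\cdot\tau}-1|\leq2dR\delta$. As $m_s\leq1$, Plancherel's theorem gives $N(\zeta)\leq N(0)+2dR\delta\|h\|_2$ for $\zeta\in Q_R$. On the other hand, by Fubini's theorem the mean of $N^2$ over $Q_R$ is at least $\kappa(R)\|h\|_2^2$. Hence $N(0)\geq(\sqrt{\kappa(R)}-2dR\delta)\|h\|_2$, and \eqref{eq:shortlower} follows from \eqref{eq:freeze}.
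\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(i)]
Fix $s$ and $\zeta$, and define $v$ by $\widehat v=R^{-d/2}\one_{\zeta+Q_R}$. The number $\eps_R=\|v\|_{L^2(\R^d\setminus Q_\delta)}$ does not depend on $\zeta$, and it tends to $0$ as $R\to\infty$ for fixed $\delta$. Choose $h$ with $h_0=v\one_{Q_\delta}$. By \eqref{eq:freeze} and $m_s\leq1$,
$$
\sqrt A\,(1-\eps_R)\leq\|W_gh\|_{L^2(\Omega)}\leq\Big(R^{-d}\int_{\zeta+Q_R}m_s\Big)^{1/2}+\eps_R+\omega(\delta).
$$
Take the infimum over $s$ and $\zeta$, let $R\to\infty$, and then let $\delta\to0$.
\end{proof}

\subsection{General Signals}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(ii)]
Fix $\delta$ with $2dR\delta+\omega(\delta)\leq\sqrt\kappa/2$. Choose $\varphi\in C_c^\infty$ supported in $t_0+Q_\delta$ with $\|\varphi\|_{L^2(\lambda)}=1$, and put $\varphi_s=\varphi\circ s^{-1}$. Then $\int_G|\varphi_s(t)|^2ds=1$ for $t\in T$. Applying \eqref{eq:shortlower} to each function $f\varphi_s$ gives
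\begin{equation}\label{eq:cut}
\frac\kappa4\|f\|_2^2\leq\int_G\|W_g(f\varphi_s)\|^2_{L^2(\Omega)}\,ds .
\end{equation}

We now work on one section of $\Omega$ at a time. For $x\in G$ set
$$
u_x(\tau)=J_x^{1/2}f(x\tau)\overline{g(\tau)},\qquad E_x=L_x^T\Omega_x .
$$
The substitution $t=x\tau$ shows that $|W_gf(x,\xi)|=J_x^{1/2}|\widehat{u_x}(L_x^T\xi)|$. Consequently
\begin{equation}\label{eq:sections}
\|W_gf\|_{L^2(\Omega)}^2=\int_G\int_{E_x}|\widehat{u_x}|^2\,d\xi\,dx .
\end{equation}
The same substitution and the definition of $\lambda$ give, for every Borel function $b\geq0$,
\begin{equation}\label{eq:average}
\int_G\int|u_x(\tau)|^2b(\tau)\,d\tau\,dx=\|f\|_2^2\int b\,d\mu .
\end{equation}
Replacing $f$ by $f\varphi_s$ replaces $u_x$ by $u_x\varphi_y$, where $y=x^{-1}s$. By left invariance, \eqref{eq:cut} becomes
\begin{equation}\label{eq:cut2}
\frac\kappa4\|f\|_2^2\leq\int_G\int_G\int_{E_x}|\widehat{u_x\varphi_y}|^2\,d\xi\,dy\,dx .
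\end{equation}

For a compact set $Y\subset G$ let $b_Y(\tau)=\int_{G\setminus Y}|\varphi_y(\tau)|^2dy$. These functions are at most $1$ and decrease to $0$ as $Y$ exhausts $G$. Fix $Y$ with $\int b_Y\,d\mu\leq\kappa/16$. By Plancherel's theorem and \eqref{eq:average}, the range $y\notin Y$ contributes at most $\frac\kappa{16}\|f\|_2^2$ to \eqref{eq:cut2}.

For the range $y\in Y$, note that $\|\widehat{\varphi_y}\|_1=\|\widehat\varphi\|_1$, since $y$ is affine. By the Cauchy--Schwarz inequality,
$$
\int_Y|\widehat{u_x\varphi_y}|^2dy\leq k*|\widehat{u_x}|^2,\qquad\text{where}\quad k=\|\widehat\varphi\|_1\int_Y|\widehat{\varphi_y}|\,dy\in L^1(\R^d).
$$
Let $w$ be the weight from Lemma~\ref{lem:weight}(i). Apply Theorem~\ref{thm:fiber} to $u_x$ and $E_x$ with $\eps=\kappa/(32(d+1))$, and integrate in $x$. By \eqref{eq:sections} and \eqref{eq:average}, the range $y\in Y$ contributes at most
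$$
C\|W_gf\|^2_{L^2(\Omega)}+\frac\kappa{16}\|f\|_2^2 .
$$
Thus $\frac\kappa8\|f\|_2^2\leq C\|W_gf\|^2_{L^2(\Omega)}$. The choices of $\delta,\varphi,Y,k,w$ and $\eps$, and hence of $C$, depend only on $G,g,R$ and $\kappa$.
\end{proof}

\subsection{Modulation Spaces}

We return to the short-time Fourier transform and use the following standard facts \cite[Chapters 11 and 12]{Gro}. The Schwartz class is dense in $M^p$ for $p<\infty$, and $M^1$ embeds in $L^1\cap L^\infty$. One has $\|V_gf\|_p\leq C\|g\|_{M^1}\|f\|_{M^p}$. For $0\neq g\in M^1$, the quantity $\|V_gf\|_p$ is an equivalent norm on $M^p$, and $V_g^*:L^p\to M^p$ is bounded.

\begin{corollary}\label{cor:Mp}
Let $g\in M^1(\R^d)$ be a Levinson window and $1\leq p<\infty$. There is a constant $C$ with $\|V_gf\|_{L^p(\R^{2d})}\leq C\|V_gf\|_{L^p(\Omega)}$ for all $f\in M^p(\R^d)$ if and only if \eqref{eq:geo} holds for some $R$.
\end{corollary}

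\begin{proof}
Assume \eqref{eq:geo}. By Theorem~\ref{thm:main}, the positive operator $H=V_g^*\one_\Omega V_g$ is invertible on $L^2$. A localization operator with bounded symbol and window in $M^1$ has its Weyl symbol in $M^{\infty,1}$ \cite{CG}. Operators with such symbols are bounded on $M^p$, and by Sj\"ostrand's theorem they form an inverse-closed algebra of operators on $L^2$ \cite{Sj,Gro2}. So $H^{-1}$ is bounded on $M^p$, and
$$
\|f\|_{M^p}\leq C\|Hf\|_{M^p}\leq C'\|V_gf\|_{L^p(\Omega)}.
$$

For the converse, take $\phi\neq0$ with $\widehat\phi\in C_c^\infty(Q_1)$ and put $f_R(t)=R^d\phi(Rt)$. We claim that
\begin{equation}\label{eq:limit}
V_gf_R(x,R\eta)=\int\phi(t)\overline{g(t/R-x)}e^{-2\pi i\eta\cdot t}dt\longrightarrow\overline{g(-x)}\,\widehat\phi(\eta)\quad\text{in }L^p(\R^{2d})
\end{equation}
as $R\to\infty$. For Schwartz $g$ this follows by dominated convergence, since integration by parts gives rapid decay in $(x,\eta)$ uniformly in $R\geq1$. In particular $\|f_R\|_{M^p}\leq CR^{d/p}$ for $R\geq1$, and \eqref{eq:limit} extends to $g\in M^1$ by density.

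Now apply the sampling inequality to all time-frequency shifts of $f_R$. By \eqref{eq:limit}, for large $R$ there is $c>0$ such that
$$
\frac1{R^d}\iint_{\Omega\cap(\R^d\times(\zeta+Q_R))}|g(t-x)|^p\,dx\,d\eta\geq c,\qquad\forall t,\zeta\in\R^d.
$$
Choose $b>0$ with $\int_{|g|<b}|g|^p\leq c/2$. On $\{|g|\geq b\}$ we have $|g|^p\leq C|g|^2$, since $g$ is bounded. Hence $\kappa(R)>0$ by \eqref{eq:kappa}, and Lemma~\ref{lem:geo} applies.
\end{proof}

\section{Relatively Dense Sets}\label{sec:dense}

\subsection{The Zero Set and the Decay of the Window}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Normalize $\|g\|_2=1$ and let $Z=\{g=0\}$. If $Z$ is $(\gamma,R)$-dense, then so is $\Omega=(-Z)\times\R^d$. Taking $t=0$ in \eqref{eq:kappa} shows that $D_g(\Omega)=0$, so $\Omega$ is not a sampling set.

If $Z$ is not $(\gamma,R)$-dense, there is a cube $Q$ of side $R$ with $|Z\cap Q|<\gamma R^d$. Choose $b>0$ and $\gamma'<\gamma$ with $|\{|g|<b\}\cap Q|\leq\gamma'R^d$. Let $\Omega$ be $(\gamma,R)$-dense. In each cube $(t-Q)\times(\zeta+Q_R)$, the points $(x,\eta)\in\Omega$ with $|g(t-x)|\geq b$ have measure at least $(\gamma-\gamma')R^{2d}$. Thus $\kappa(R)\geq b^2(\gamma-\gamma')R^d$, and Theorem~\ref{thm:precise}(ii) gives a constant independent of $\Omega$.
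\end{proof}

Suppose that $g$ has compact support. Then $c\mapsto|Z\cap(c+Q_R)|$ is continuous and equals $R^d$ for large $|c|$, so it attains its infimum. Hence all $(\gamma,R)$-dense sets, for all $\gamma>0$, are sampling exactly when $g\neq0$ almost everywhere on some cube of side $R$. This is the criterion for the existence of $R(g)$ stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The function $W(r)+\sqrt r$ is nondecreasing and has a convergent logarithmic integral. By the Paley--Wiener multiplier theorem \cite[p.~97]{Koo}, there is a nonzero entire function $g$ of exponential type at most $2\pi$ with $|g(t)|\leq e^{-W(|t|)-\sqrt{|t|}}$ on $\R$. Its zeros are isolated. Its Fourier transform is smooth and supported in $[-1,1]$, so $g$ is a Schwartz function. Finally, $V_gg$ vanishes on the relatively dense set $\R\times\{|\xi|>2\}$.
\end{proof}

\subsection{Polynomial Sampling Bounds}

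In this subsection $d=1$. We use a standard Remez-type inequality for holomorphic functions, in the spirit of \cite{Kov}, and give its short proof.

\begin{lemma}\label{lem:remez}
Let $D\subset\C$ be a bounded open rectangle with sides parallel to the axes, let $I\subset D\cap\R$ be a compact interval, and let $\eps>0$. There are $C$ and $N$ such that, for every $F$ holomorphic in $D$, every $0<\beta\leq1$ and every measurable $E\subset I$ with $|E|\geq\beta$,
$$
\int_I|F|^2\leq C\beta^{-2N-1}\int_E|F|^2+\eps\iint_D|F|^2 .
$$
\end{lemma}

\begin{proof}
By homogeneity we need only consider the family $\mathcal F$ of those $F$ with $\iint_D|F|^2\leq1$ and $\int_I|F|^2\geq\eps$. It is compact for locally uniform convergence and does not contain $0$.

Given $F_0\in\mathcal F$, choose a rectangle $D'$ with $I\subset D'\Subset D$ whose boundary contains no zero of $F_0$. Every $F$ near $F_0$ has the same number $n$ of zeros $z_1,\dots,z_n$ in $D'$. The minimum principle for $F/\prod(z-z_i)$ gives $|F(\eta)|\geq c\prod_{i\leq n}|\eta-z_i|$ on $I$. By compactness, this bound holds on all of $\mathcal F$ with one constant $c>0$ and with $n\leq N$ for some $N\geq1$.

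The points of $E$ at distance at least $\beta/(4N)$ from all the $z_i$ have measure at least $\beta/2$. Hence $\int_E|F|^2\geq c'\beta^{2N+1}$. Since $\int_I|F|^2$ is bounded on $\mathcal F$, the lemma follows.
\end{proof}

To keep the exponent independent of $\gamma$, we first prove a lower bound for an auxiliary measure in which the density of $\Omega$ has been normalized away.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
All constants below depend only on $g$ and $R$. By continuity there are $b,r>0$ such that $|g|\geq b$ on an interval of length $R+r$. For $j,k\in\Z$ let
$$
U_j=jr+[0,R],\qquad I_k=kR+[0,R],\qquad X_{jk}=\{x\in U_j:\ |\Omega_x\cap I_k|\geq\gamma R/2\}.
$$
Since $\Omega$ is $(\gamma,R)$-dense, $|X_{jk}|\geq\gamma R/2$. Let $\nu_{jk}$ be Lebesgue measure on $X_{jk}$, normalized to have mass one, and put
$$
d\nu(x,\eta)=\sum_{j,k}\one_{I_k}(\eta)\,d\nu_{jk}(x)\,d\eta .
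$$
The intervals $U_j$ have bounded overlap, and $\sup_{U_j}|F|^2\leq R^{-1}\int_{U_j}|F|^2+2\int_{U_j}|F||F'|$ for $F\in H^1(\R)$. Therefore, for functions on $\R^2$ that are locally absolutely continuous in $x$,
\begin{equation}\label{eq:trace}
\|F\|_{L^2(\nu)}^2\leq C\big(\|F\|_2^2+\|F\|_2\|\partial_xF\|_2\big).
\end{equation}
In particular, since $\partial_xV_hf=-V_{h'}f$,
\begin{equation}\label{eq:bessel}
\int|V_hf(x,\eta-\zeta)|^2d\nu(x,\eta)\leq C\|h\|_{H^1}^2\|f\|_2^2,\qquad h\in H^1(\R),\ \zeta\in\R .
\end{equation}

\emph{Step 1: short signals.} Let $h$ be supported in $s+Q_\delta$ with $\delta\leq1$, and set
$$
F(x,\eta)=V_gh(x,\eta)-\overline{g(s-x)}\,\widehat h(\eta).
$$
As in Lemma~\ref{lem:short}, $\|F\|_2\leq\delta\|g'\|_2\|h\|_2$ and $\|\partial_xF\|_2\leq2\|g'\|_2\|h\|_2$. So $\|F\|^2_{L^2(\nu)}\leq C\delta\|h\|_2^2$ by \eqref{eq:trace}. There is an index $j$ such that $|g(s-x)|\geq b$ on $U_j$. Hence $\overline{g(s-x)}\,\widehat h(\eta)$ has norm at least $b\|h\|_2$ in $L^2(\nu)$. We may thus fix $\delta$ so that
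$$
\|V_gh\|_{L^2(\nu)}\geq\tfrac b2\|h\|_2
$$
for all $s$ and all such $h$.

\emph{Step 2: general signals.} Take $\varphi\in C_c^\infty(Q_\delta)$ with $\|\varphi\|_2=1$. Plancherel's theorem in $s$ gives
$$
\int_\R\big|V_g\big(f\varphi(\cdot-s)\big)(x,\eta)\big|^2ds=\int_\R|V_gf(x,\eta-\zeta)|^2|\widehat\varphi(\zeta)|^2d\zeta .
$$
Integrate this against $\nu$. By Step 1, the left-hand side is then at least $\frac{b^2}4\|f\|_2^2$. By \eqref{eq:bessel}, we can fix $L$ so that the range $|\zeta|>L$ contributes at most $\frac{b^2}8\|f\|_2^2$ to the right-hand side. With $I_k'=I_k+[-L,L]$, it follows that
\begin{equation}\label{eq:segments}
\frac{b^2}8\|f\|_2^2\leq\sum_{j,k}\int\int_{I_k'}|V_gf(x,\eta)|^2\,d\eta\,d\nu_{jk}(x).
\end{equation}

\emph{Step 3: returning to $\Omega$.} The function $F_x(z)=e^{2\pi ixz}V_gf(x,z)$ is holomorphic for $|\operatorname{Im}z|<a/(2\pi)$. It satisfies
$$
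|F_x(\eta+iy)|=|V_{g^y}f(x,\eta)|,\qquad\text{where}\quad g^y(t)=e^{2\pi yt}g(t).
$$
The windows $g^y$ are bounded in $H^1$ for $|y|\leq a/(4\pi)$. Let $D_k$ be the rectangle defined by $\operatorname{dist}(\operatorname{Re}z,I_k')<1$ and $|\operatorname{Im}z|<a/(4\pi)$. Its base is covered by a fixed number of translates of $I_k$, so \eqref{eq:bessel} gives
$$
\sum_{j,k}\int\Big(\iint_{D_k}|F_x|^2\Big)d\nu_{jk}(x)\leq C_0\|f\|_2^2 .
$$
For $x\in X_{jk}$, apply Lemma~\ref{lem:remez} to $F_x$ on $D_k$, with $I=I_k'$, $E=\Omega_x\cap I_k$, $\beta=\gamma\min(1,R/2)$ and $\eps=b^2/(16C_0)$. The pairs $(D_k,I_k')$ are translates of each other, so $C$ and $N$ do not depend on $k$. Insert the result into \eqref{eq:segments} and absorb the error term:
$$
\frac{b^2}{16}\|f\|_2^2\leq C\gamma^{-2N-1}\sum_{j,k}\int\int_{\Omega_x\cap I_k}|V_gf(x,\eta)|^2\,d\eta\,d\nu_{jk}(x).
$$
Finally, $d\nu_{jk}\leq\frac2{\gamma R}\one_{U_j}dx$, and the $U_j$ have bounded overlap. The right-hand side is therefore at most $C\gamma^{-2N-2}\|V_gf\|^2_{L^2(\Omega)}$. This proves the theorem with $\sigma=N+1$.
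\end{proof}

\end{document}
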